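\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pow}[1]{[\![#1]\!]}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\gr}{gr}

\title{The flat deformation space of a semistable log Calabi--Yau space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the equations of the miniversal space of flat deformations of a proper semistable log Calabi--Yau space of any dimension. This space is a union of linear subspaces, and exactly one of its components parametrizes smoothings.
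\end{abstract}

\maketitle

\section{Introduction}

A smooth proper complex variety with trivial canonical bundle has a smooth deformation space, by the theorem of Bogomolov, Tian and Todorov. For singular varieties this fails. Friedman \cite[Theorem~5.10]{Fr83} showed that the deformation space of a reducible d-semistable K3 surface with connected singular locus has two smooth components. One consists of locally trivial deformations, and the other contains the smoothings. Gross \cite{Gr} found obstructed threefolds with canonical singularities.

In higher dimension, Kawamata and Namikawa \cite{KN} avoided the extra components by passing to log smooth deformations. Building on \cite{CLM,FFR}, Felten and Petracci \cite{FP} proved that these are unobstructed for every proper log smooth saturated log Calabi--Yau space. Hilbert schemes and moduli spaces of stable pairs, however, see all flat deformations. In this paper we determine the space of flat deformations, with its scheme structure, for semistable log Calabi--Yau spaces of any dimension over a log point of any rank.

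We work over $\CC$. A log scheme $X_0$ over $\Spec(\NN^r\to\CC)$ is \emph{semistable} if every closed point has an \'etale neighborhood with a strict \'etale map to
\begin{equation}\label{eq:chart}
\Spec \CC[z_{a,j},y_1,\dots,y_l]/(f_1,\dots,f_r),\qquad f_a=z_{a,0}\cdots z_{a,k_a},
\end{equation}
which sends the point to the origin. The log structure of \eqref{eq:chart} is generated by the $z_{a,j}$, and the $a$-th generator of $\NN^r$ goes to the product $f_a$. These are the fibers produced by semistable reduction over a base of arbitrary dimension \cite{ALT}.

Let $X$ be the underlying scheme of $X_0$. Let $D_a\subseteq X$ be the reduced locus where at least two of $z_{a,0},\dots,z_{a,k_a}$ vanish. \emph{We always assume that each $D_a$ is non-empty and connected.} This does not restrict $X$, since a generator of $\NN^r$ can be replaced by one generator for each connected component of $D_a$. For instance, a d-semistable normal crossing scheme carries such a structure, and the $D_a$ are the connected components of its singular locus \cite{KN,FK}.

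We have
\[
\cT^1_X:=\mathcal{E}xt^1(\Omega_X,\cO_X)=\bigoplus_{a=1}^r\cO_{D_a}\,\sigma_a,
\]
where $\sigma_a$ is the class of the local deformation $f_a=\eps$. Let $\Theta_X$ be the sheaf of derivations of $\cO_X$. A class $\xi\in H^1(X,\Theta_X)$ is a locally trivial first order deformation $X_\xi$. The obstruction to lifting $\sigma_a$ to a section of $\cT^1_{X_\xi}$ defines a linear map
\[
u_a\colon H^1(X,\Theta_X)\longrightarrow H^1(D_a,\cO_{D_a}).
\]
We denote by $V_a\subseteq H^1(X,\Theta_X)^\vee$ the space of linear forms which vanish on $\ker u_a$. For $S\subseteq[r]:=\{1,\dots,r\}$ we put $V_S=\sum_{a\in S}V_a$.

This first order datum determines the whole deformation space.

\begin{thm}\label{main}
Let $X_0\to\Spec(\NN^r\to\CC)$ be proper, connected and semistable, with $\omega_X\simeq\cO_X$. Let $x_1,\dots,x_m$ be a basis of $H^1(X,\Theta_X)^\vee$. Then the hull of the functor of flat deformations of the scheme $X$ is
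\[
R\simeq \CC\pow{t_1,\dots,t_r,x_1,\dots,x_m}\big/\big(t_a\ell \;\big|\; a\in[r],\ \ell\in V_a\big).
\]
The isomorphism can be chosen so that, over each of the linear subspaces
\[
Z_S=\{\,t_b=0\text{ for }b\notin S,\quad \ell=0\text{ for }\ell\in V_S\,\},
\]
the miniversal family is, to every order, \'etale locally of the form $f_1=s_1,\dots,f_r=s_r$, where $s_a$ is $t_a$ times a unit on $Z_S$.
\end{thm}

The proof occupies \S\ref{sec:proofs} and has three steps.
\begin{enumerate}
\item For each $S$ we consider deformations which are logarithmic along the $D_a$ with $a\in S$ and locally trivial along the others. We show that they are unobstructed, using \cite{FP} and a Deligne--Illusie argument over Artinian bases.
\item We construct coordinates on $R$, from periods, in which all these $2^r$ families become linear at once. The subspaces $V_a$ can be linearly dependent, so this needs a splitting of the Hodge filtration which is compatible with all of them. We obtain it in characteristic $p$.
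\item A second order computation shows that $X$ has no further deformations.
\end{enumerate}

\subsection{Applications}

\subsubsection*{Smoothings}

\begin{cor}\label{cor:components}
In the setting of Theorem~\ref{main}, the ring $R$ is reduced. Its irreducible components are smooth: they are the $Z_S$ with $S=\{a\mid V_a\subseteq V_S\}$. Every proper flat deformation of $X$ over $\CC\pow{s}$ with smooth generic fiber is formally induced from the single component $Z_{[r]}$, and so underlies a formal log smooth deformation of $X_0$. The scheme $X$ is unobstructed if and only if $u_1=\dots=u_r=0$.
\end{cor}

Thus the logarithmic method finds all smoothings of $X$.

\subsubsection*{Normal crossing schemes}

Let $X$ be a connected proper d-semistable normal crossing scheme of dimension $d\geq2$ with $\omega_X\simeq\cO_X$. Let $D$ be its singular locus and $\nu\colon\tilde X\to X$ its normalization. Since $\omega_D\simeq\nu_*\cO_{\tilde X}/\cO_X$, the hypotheses
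\[
H^{d-1}(X,\cO_X)=0,\qquad H^{d-2}(\tilde X,\cO_{\tilde X})=0
\]
of \cite[Theorem~4.2]{KN} imply $H^1(D,\cO_D)=0$. They therefore make the flat deformations unobstructed. By \cite{FP} these hypotheses are superfluous for log smooth deformations. For flat deformations they are not, and in the projective case we can say exactly what is needed.

\begin{thm}\label{thm:criterion}
Suppose in addition that $X$ has smooth components and is the central fiber of a projective family over a disc with smooth total space. Then
\[
\dim V_{[r]}=q:=\dim\operatorname{coker}\big(H^{d-2}(X,\cO_X)\to H^{d-2}(\tilde X,\cO_{\tilde X})\big).
\]
Hence $X$ is unobstructed if and only if $q=0$. If $D$ is connected, then
\[
R\simeq\CC\pow{t,x_1,\dots,x_m}/(tx_1,\dots,tx_q).
\]
\end{thm}

For $d=2$, the number $q+1$ is the number of components of $X$, and we recover Friedman's picture.

\begin{example}
Degenerate a general hypersurface of bidegree $(3,3)$ in $\mathbb{P}^2\times\mathbb{P}^2$, in a pencil, to the union of $\mathbb{P}^2\times E$ and $T\times\mathbb{P}^2$. Here $E$ is a smooth cubic and $T$ is a triangle. Blowing up the components one after another gives a small resolution of the total space. Its central fiber $X$ satisfies the hypotheses of Theorem~\ref{thm:criterion}, with $H^1(X,\cO_X)=0$ and $h^1(\tilde X,\cO_{\tilde X})=1$. So the deformation space of $X$ is the hypersurface $tx_1=0$.
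\end{example}

\begin{example}
Let $X=C\times B$, where $C$ is a cycle of $r$ rational curves and $B$ is an abelian variety of positive dimension. Then $H^1(X,\Theta_X)$ has the summand
\[
H^0(C,\Theta_C)\otimes H^1(B,\cO_B)=H^1(B,\cO_B)^r .
\]
On it $u_a(\xi_1,\dots,\xi_r)=\xi_{a+1}-\xi_a$, with cyclic indices, and $u_a$ vanishes on the other K\"unneth summands. The $V_a$ are linearly dependent, and the deformation space has $2^r-r$ components.
\end{example}

\subsection{Scope}

We do not solve the problem for all degenerate Calabi--Yau varieties. Our proof uses that $\cT^1_X$ is a sum of trivial line bundles on the $D_a$. It says nothing about normal crossing schemes for which $\cT^1_X$ has sections with zeros, nor about the obstructed pairs of \cite{FPR}. For log structures with singularities see \cite{FFR,FZ}. For isolated singularities see \cite{Fr25,Te,Im}.

\subsection*{Notation and conventions}
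Deformation functors and hulls are as in \cite{Sch}, and Artinian rings are local with residue field $\CC$. We write $A[\eps]=A[\eps]/(\eps^2)$. Local statements refer to the \'etale topology. When the constant sheaf $\CC$ appears, we pass to the analytic topology and use GAGA. From now on $X_0$ is as in Theorem~\ref{main}, $d=\dim X$, and $D=\bigcup_aD_a$.

\section{Arrangements, smooth functors and split filtrations}

\subsection{The arrangement}

Let $P=\CC\pow{t_1,\dots,t_r,x_1,\dots,x_m}$, with maximal ideal $\m$. Let $I\subseteq P$ be the ideal generated by the spaces $t_aV_a$. Let $I_S$ be the ideal generated by $V_S$ and the $t_b$ with $b\notin S$.

\begin{lemma}\label{lem:arrangement}
We have $I=\bigcap_{S\subseteq[r]}I_S$ and $I/\m I=\bigoplus_at_aV_a$.
\end{lemma}

\begin{proof}
Clearly $I\subseteq I_S$ for all $S$. Suppose that $g=\sum_{\mu\in\NN^r}t^\mu g_\mu(x)$ lies in every $I_S$. Taking for $S$ the support of $\mu$, we see that $g_\mu$ lies in the ideal generated by $V_S$. Hence $t^\mu g_\mu\in I$. Ideals of $P$ are closed, so $g\in I$. The second claim holds because $I$ is generated by the space of quadrics $\bigoplus_at_aV_a$.
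\end{proof}

\subsection{A criterion for smoothness}

The next lemma is a relative form of the $T^1$-lifting criterion of Ran and Kawamata \cite{Ran,Kaw}.

\begin{lemma}\label{lem:T1}
Let $\Lambda$ be a power series ring over $\CC$. Let $G$ be a deformation functor on Artinian $\Lambda$-algebras with hull $R_G$. Assume that:
\begin{enumerate}
\item there is a $\Lambda$-homomorphism $R_G\to\Lambda$;
\item for all $A$, $\eta\in G(A)$ and $v\in G(\CC[\eps])$, some element of $G(A[\eps])$ restricts to both $\eta$ and $v$.
\end{enumerate}
Then $R_G$ is a power series ring over $\Lambda$.
\end{lemma}

\begin{proof}
Write $R_G=\Lambda\pow{w_1,\dots,w_h}/J$ with $h=\dim G(\CC[\eps])$. By (1) we may assume $J\subseteq(w_1,\dots,w_h)$.

Fix $v$, and apply (2) to the versal element over $A_j=R_G/\m_{R_G}^{j+1}$. By versality we get a $\Lambda$-derivation $R_G\to A_j$ which reduces to the tangent vector $v$. These derivations form a non-empty affine space of finite dimension, so their inverse limit over $j$ is non-empty. Thus every tangent vector extends to a $\Lambda$-derivation of $R_G$.

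Lift such derivations, for a basis of tangent vectors, to $\Lambda\pow{w}$. The lifts preserve $J$ and generate the module of all continuous $\Lambda$-derivations. Hence $J$ is stable under each $\partial/\partial w_i$. A non-zero power series has an iterated derivative outside $(w_1,\dots,w_h)$. Therefore $J=0$.
\end{proof}

\subsection{Split filtrations}

We also need a variant of Miyata's theorem \cite{Mi}.

\begin{lemma}\label{lem:split}
Let $H$ be a finite dimensional representation of a quiver, with a finite decreasing filtration $F$ by subrepresentations. If $\dim\End(H)=\dim\End(\gr_FH)$, then every surjection $F^i\to\gr^i_FH$ has a section which is a map of representations.
\end{lemma}

\begin{proof}
Write $[M,N]=\dim\operatorname{Hom}(M,N)$. For an exact sequence $0\to M'\to M\to M''\to0$ we have
\[
[M,M]\leq[M'',M]+[M',M]\leq[M'',M']+[M'',M'']+[M',M']+[M',M''].
\]
The second inequality is strict unless the identity of $M''$ lifts to $M$.

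We pass from $H$ to $\gr_FH$ by replacing, one $i$ at a time, the summand $F^i$ by $F^{i+1}\oplus\gr^i_FH$. The dimension of the endomorphism algebra never decreases. By hypothesis it stays constant, so every step is split.
\end{proof}

\section{Proofs}\label{sec:proofs}

\subsection{Partially logarithmic deformations}

Fix $S\subseteq[r]$ and put $\Lambda_S=\CC\pow{s_a\mid a\in S}$. We set $s_b=0$ for $b\notin S$. Let $X_S$ be the scheme $X$ equipped with the face of its log structure generated by $\NN^S$. In a chart this face is generated by the units and the $z_{a,j}$ with $a\in S$.

For an Artinian $\Lambda_S$-algebra $A$, the chart \eqref{eq:chart} has the deformation
\begin{equation}\label{eq:model}
\Spec A[z_{a,j},y_1,\dots,y_l]/(f_1-s_1,\dots,f_r-s_r)\longrightarrow\Spec(\NN^S\to A),
\end{equation}
with log structure generated by the $z_{a,j}$ for $a\in S$. It induces a deformation of every scheme which is \'etale over \eqref{eq:chart}. We call these deformations the \emph{models}.

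\begin{definition}
An \emph{$S$-deformation} over $A$ is a deformation $X_A$ of the log scheme $X_S$ over $\Spec(\NN^S\to A)$ which is locally isomorphic to the models. We write $G_S(A)$ for the set of isomorphism classes of $S$-deformations.
\end{definition}

Thus $G_\emptyset$ is the functor of locally trivial deformations of $X$. Log smooth liftings are locally unique \cite[3.14]{KK}, so $G_{[r]}$ is the functor of log smooth deformations of $X_0$.

Let $\Omega^\bullet_{S,A}$ be the relative log de Rham complex of an $S$-deformation $X_A$, modulo its sections supported on $D$. Let $\Theta_{S,A}$ be the dual of $\Omega^1_{S,A}$. For $A=\CC$ we write $\Omega^\bullet_S$ and $\Theta_S$. We have $\Theta_\emptyset=\Theta_X$, and $\Omega^\bullet_S\subseteq\Omega^\bullet_{S'}$ for $S\subseteq S'$.

We describe this complex on \eqref{eq:model}. The monomials $\mu$ in $z$ and $y$ which are divisible by no $f_a$ form an $A$-basis of the coordinate ring. Let $W_\mu$ be the free $A$-module generated by
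\begin{itemize}
\item the symbols $\dlog z_{a,j}$ for $a\in S$, subject to $\sum_j\dlog z_{a,j}=0$ for each such $a$;
\item the symbols $\dlog v$, for those of the remaining variables $v$ which divide $\mu$.
\end{itemize}
Then
\begin{equation}\label{eq:local}
\Omega^i_{S,A}=\bigoplus_\mu\mu\cdot\textstyle\bigwedge^iW_\mu,\qquad d(\mu\,\omega)=\mu\,\dlog\mu\wedge\omega .
\end{equation}
It suffices to check this on each factor of \eqref{eq:model}. For the log smooth factors it is standard. On a factor $z_0\cdots z_k=0$ without log structure, restriction to the branches shows that the forms modulo torsion are the direct sum of the modules $\cO\,dz_L\simeq\cO/(\prod_{j\notin L}z_j)$, for $L\subsetneq\{0,\dots,k\}$. This agrees with \eqref{eq:local}.

In particular, $\Omega^i_{S,A}$ is flat over $A$ and commutes with base change. Moreover, $\Omega^1_S$ is a maximal Cohen--Macaulay sheaf on the Gorenstein scheme $X$. Hence
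\begin{equation}\label{eq:dual}
R\mathcal{H}om(\Omega^1_{S,A},\cO_{X_A})=\Theta_{S,A},
\end{equation}
and this sheaf also is flat over $A$ and commutes with base change.

A derivation $\theta$ of $\cO_X$ satisfies $\theta(z_{a,j})=g_{a,j}z_{a,j}$, where $g_{a,j}$ is determined modulo $f_a/z_{a,j}$. So $\sum_jg_{a,j}$ is well defined on $D_a$. Up to sign, it is the factor by which $\theta$ acts on $\sigma_a$. The derivation lies in $\Theta_S$ exactly when these sums vanish on $D_a$ for all $a\in S$. This gives an exact sequence
\[
0\to\Theta_S\to\Theta_X\to\bigoplus_{a\in S}\cO_{D_a}\to0,
\]
whose last arrow induces the maps $u_a$ on $H^1$, up to sign. Consequently
\begin{equation}\label{eq:VS}
V_S\text{ is the annihilator of the image of }H^1(X,\Theta_S)\to H^1(X,\Theta_X).
\end{equation}

\begin{lemma}\label{lem:aut}
Let $A'\to A$ be a surjection of Artinian $\Lambda_S$-algebras. Every automorphism of an affine model over $A$ which is the identity on the closed fiber lifts to $A'$. The functor $G_S$ has a hull $R_S$, and its tangent space is $H^1(X,\Theta_S)$.
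\end{lemma}

\begin{proof}
Call an automorphism \emph{elementary} if it has the form
\[
z_{a,j}\mapsto c_{a,j}z_{a,j},\qquad y_i\mapsto y_i+h_i,
\]
with functions $c_{a,j}\equiv1$ and $h_i\equiv0$ modulo $\m_A$, and with $\prod_jc_{a,j}=1$ for $a\in S$. Elementary automorphisms lift, because the $c_{a,j}$ and $h_i$ do.

For a small extension with kernel $K$, the automorphisms which are trivial modulo $K$ are given by the sections of $\Theta_S\otimes K$; see \cite[3.9]{KK}. They are elementary by the description of $\Theta_S$ above. By induction on the length of $A$, every automorphism is a composite of elementary ones. This proves the first claim.

It follows that liftings of an $S$-deformation exist locally and are locally isomorphic. Schlessinger's conditions are now checked by gluing, as in \cite[Theorem~8.7]{FK}, and the tangent space is given by the usual \v{C}ech description.
\end{proof}

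\subsection{Hodge--de Rham degeneration}

Consider the quiver with one source and $r$ sinks, and its representation
\[
H=\Big(\HH^d(X,\Omega^\bullet_\emptyset)\longrightarrow\HH^d(X,\Omega^\bullet_{\{a\}})\Big)_{a\in[r]}.
\]
It carries the Hodge filtration $F$.

\begin{proposition}\label{prop:DI}
\leavevmode
\begin{enumerate}
\item For every $S$-deformation $X_A$, the modules $H^j(X_A,\Omega^i_{S,A})$ are free over $A$ and commute with base change.
\item For every $S$, the spectral sequence $H^j(X,\Omega^i_S)\Rightarrow\HH^{i+j}(X,\Omega^\bullet_S)$ degenerates at $E_1$.
\item The surjection of representations $F^1H\to\gr^1_FH$ has a section.
\end{enumerate}
\end{proposition}

For $S=[r]$, statements like (1) and (2) are known; see \cite{FFR} and the references there. For $S=\emptyset$ and simple normal crossings, see \cite{Fr83,Le}. We use the method of Deligne and Illusie \cite{DI}.

\begin{proof}
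Spread out $A$, $X_A$ and a finite set of charts over a smooth $\mathbb{Z}$-subalgebra of $\CC$ of finite type. After localizing this algebra, we may assume that the following numbers are the same at every closed point as over $\CC$: the dimensions of all cohomology and hypercohomology groups in the statement, and the dimensions of the endomorphism algebras of $H$ and of
\[
H'=\Big(\bigoplus_iH^{d-i}(X,\Omega^i_\emptyset)\longrightarrow\bigoplus_iH^{d-i}(X,\Omega^i_{\{a\}})\Big)_{a\in[r]}.
\]
Choose a closed point whose residue field $\kappa$ has characteristic $p>d$, with $p$ so large that $\m_A^p=0$. We keep our notation for the reductions to $\kappa$. All the data lift to $W_2(\kappa)$.

Let $X'$ be the Frobenius twist of the closed fiber $X$. Since $\m_A^p=0$, the $p$-th power map defines a morphism of log schemes $\Phi\colon X_A\to X'_S$, which is multiplication by $p$ on $\NN^S$. We claim that there is an $A$-linear quasi-isomorphism
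\begin{equation}\label{eq:decomp}
\bigoplus_i\Omega^i_{X',S}\otimes_\kappa A[-i]\longrightarrow\Phi_*\Omega^\bullet_{S,A}
\end{equation}
in the derived category.

On each chart, $z_{a,j}\mapsto z_{a,j}^p$ and $y_i\mapsto y_i^p$ define a lifting $\tilde\Phi$ of $\Phi$ to $W_2(\kappa)$, because $s_a^p=0$. The map $d\tilde\Phi/p$ sends log $1$-forms on $X'_S$ to closed sections of $\Phi_*\Omega^1_{S,A}$. The difference of two liftings, divided by $p$, is a log derivation with values in $\Phi_*\cO_{X_A}$. It is a homotopy between the two maps $d\tilde\Phi/p$.

As in \cite[proof of Th\'eor\`eme~2.1]{DI}, these data define a map from the log $1$-forms, placed in degree $1$, to the \v{C}ech resolution of $\Phi_*\Omega^\bullet_{S,A}$. Products and antisymmetrization extend it to $i$-forms for $i\leq d<p$. The terms of the \v{C}ech resolution have no sections supported on $D$, so these maps factor through $\Omega^i_{X',S}$. Extending them $A$-linearly gives a morphism \eqref{eq:decomp}.

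We check on a chart that it is a quasi-isomorphism. In the notation of \eqref{eq:local}, it sends $\mu\,\omega$ to $\mu^p\omega$. If $\mu$ is a $p$-th power, then $\dlog\mu=0$. Otherwise $\dlog\mu$ is part of a basis of $W_\mu$; here we use that for each $a$ some $z_{a,j}$ does not divide $\mu$. The summand of \eqref{eq:local} indexed by $\mu$ is then acyclic. This proves the claim.

By \eqref{eq:decomp}, the spectral sequence, and flatness, we have for each $n$
\begin{align*}
\dim_\kappa A\cdot\sum_{i+j=n}h^j(\Omega^i_S)=\dim_\kappa\HH^n(\Omega^\bullet_{S,A})
&\leq\sum_{i+j=n}\dim_\kappa H^j(\Omega^i_{S,A})\\
&\leq\dim_\kappa A\cdot\sum_{i+j=n}h^j(\Omega^i_S).
\end{align*}
Both inequalities are therefore equalities, and the same holds over $\CC$. The first equality gives (2). The second says that a minimal complex of free $A$-modules representing $R\Gamma(\Omega^i_{S,A})$ has zero differentials. This is (1).

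For (3), take $A=\kappa$ and use the charts of $X_0$ for all $S$ simultaneously. The maps \eqref{eq:decomp} then commute with the inclusions $\Omega^\bullet_\emptyset\subseteq\Omega^\bullet_{\{a\}}$, because they agree outside $D$. So over $\kappa$ the representation $H$ is isomorphic to the Frobenius twist of $H'$. Hence $\dim\End(H)=\dim\End(H')$, over $\kappa$ and therefore over $\CC$. By (2) we have $H'=\gr_FH$, and Lemma~\ref{lem:split} applies.
\end{proof}

\subsection{Unobstructedness of $S$-deformations}

We use the following case of the logarithmic Bogomolov--Tian--Todorov theorem. It applies because $X_0$ is proper, log smooth and saturated over $\Spec(\NN^r\to\CC)$, with log canonical bundle $\omega_X\simeq\cO_X$.

\begin{thm}[{Felten--Petracci \cite[Theorem~1.1]{FP}}]\label{thm:FP}
The functor $G_{[r]}$ is smooth over $\CC\pow{s_1,\dots,s_r}$.
\end{thm}

\begin{proposition}\label{prop:smooth}
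For every $S$, the hull $R_S$ is a power series ring over $\Lambda_S$.
\end{proposition}

\begin{proof}
We verify the hypotheses of Lemma~\ref{lem:T1}. By Theorem~\ref{thm:FP}, the log scheme $X_0$ has a formal log smooth deformation over $\CC\pow{s_1,\dots,s_r}$. Set $s_b=0$ for $b\notin S$ and pass to the face generated by $\NN^S$. The result is a formal $S$-deformation over $\Lambda_S$, which gives (1).

Now let $X_A$ be an $S$-deformation. By Proposition~\ref{prop:DI}(1) with $i=0$ and by duality, the generator of $\omega_X$ lifts to $\omega_{X_A/A}$. So this sheaf is trivial. Duality and \eqref{eq:dual} give
\[
R\Gamma(\Theta_{S,A})\simeq R\operatorname{Hom}_A\big(R\Gamma(\Omega^1_{S,A}),A\big)[-d].
\]
By Proposition~\ref{prop:DI}(1) with $i=1$, the map $H^1(\Theta_{S,A})\to H^1(\Theta_S)$ is therefore surjective. Regluing $X_A\otimes_AA[\eps]$ along a cocycle which lifts a given tangent vector proves (2).
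\end{proof}

\subsection{Periods}

By \eqref{eq:local}, the complex $\Omega^\bullet_\emptyset$ resolves the constant sheaf $\CC$ in the analytic topology; contraction with the Euler field provides the homotopy. Proposition~\ref{prop:DI}(2) then shows that $H^j(X,\CC)\to H^j(X,\cO_X)$ is surjective for all $j$.

For \emph{any} flat deformation $X_A$, this map factors through $H^j(X_A,\cO_{X_A})$. As in \cite{DJ}, it follows that these $A$-modules are free and commute with base change. Fix $\alpha_0\in H^d(X,\CC)$ whose image spans $H^d(X,\cO_X)$. For $\alpha\in H^d(X,\CC)$ we define the \emph{period} $p_\alpha(X_A)\in A$ by
\[
\alpha=p_\alpha(X_A)\,\alpha_0\quad\text{in }H^d(X_A,\cO_{X_A}).
\]
Periods are functorial in $A$, so they define elements $p_\alpha\in R$.

Serre duality and \eqref{eq:dual} identify
\[
\gr^1_FH^d(X,\CC)=H^{d-1}(X,\Omega^1_\emptyset)=H^1(X,\Theta_X)^\vee .
\]
Under this identification \eqref{eq:VS} becomes
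\begin{equation}\label{eq:Vkernel}
V_S=\ker\big(H^{d-1}(X,\Omega^1_\emptyset)\to H^{d-1}(X,\Omega^1_S)\big).
\end{equation}

\begin{lemma}\label{lem:derivative}
Let $\alpha\in F^1H^d(X,\CC)$ have class $\ell\in H^1(X,\Theta_X)^\vee$. Then $p_\alpha(X_\xi)=\pm\ell(\xi)\,\eps$ for all $\xi\in H^1(X,\Theta_X)$, with a universal sign.
\end{lemma}

\begin{proof}
Let $0\to\cO_X\to\mathcal{E}\to\Omega^1_\emptyset\to0$ be the extension with class $\xi$. The structure sheaf of $X_\xi$ is the fiber product of $\mathcal{E}$ and $d\colon\cO_X\to\Omega^1_\emptyset$. It is thus quasi-isomorphic to the complex $[\cO_X\oplus\mathcal{E}\to\Omega^1_\emptyset]$.

The map from $\CC$ to this complex factors through $[\cO_X\to\Omega^1_\emptyset]$. There $\alpha$ comes from the class $\ell$ on the subcomplex $\Omega^1_\emptyset[-1]$. This subcomplex maps into $[\mathcal{E}\to\Omega^1_\emptyset]\simeq\eps\,\cO_X$ by the extension class $\xi$, up to sign. The claim follows.
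\end{proof}

\begin{lemma}\label{lem:vanishing}
Let $S\neq\emptyset$, and suppose that $\alpha\in H^d(X,\CC)$ maps to zero in $\HH^d(X,\Omega^\bullet_S)$. Then the period $p_\alpha$ of the versal $S$-deformation is zero in $R_S$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:smooth}, the period is a power series. It is enough to show that it vanishes to every order on each line through the origin on which no $s_a$, $a\in S$, is identically zero. So let $A=\CC[s]/(s^N)$ and $s_a=c_as$ with $c_a\neq0$.

We follow Steenbrink's construction \cite[\S2]{St}. Pull $X_A$ back along the morphism $\Spec(\NN\to A)\to\Spec(\NN^S\to A)$ defined by $s_a=c_as$. This changes neither the underlying scheme nor the relative forms. Let $\cC^\bullet$ be the analytic log de Rham complex of the pullback \emph{over $\CC$}, modulo its sections supported on $D$.

On a chart, $\cC^\bullet$ is described as in \eqref{eq:local}, with two changes. The monomials are the $s^i\mu$ with $i<N$. The module $W_\mu$ is replaced by the $\CC$-vector space on the same symbols together with $\dlog s$, subject to $\sum_j\dlog z_{a,j}=\dlog s$.

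Adjoin a variable $\lambda$ with $d\lambda=\dlog s$. Setting $\lambda$, $\dlog s$ and $s$ equal to zero defines a map
\[
\cC^\bullet[\lambda]\longrightarrow\Omega^\bullet_S .
\]
We check at the origin of a chart that it is a quasi-isomorphism. In both $\cC^\bullet$ and $\Omega^\bullet_S$, the summand of a monomial other than $1$ is the Koszul complex of a non-zero integral vector. It is contracted by a homotopy whose norm is bounded independently of the monomial, so convergence is preserved. Filtering by the degree in $\lambda$, we are reduced to the summands of the monomial $1$. These are $E[\lambda]$ and $E/(\dlog s)$, where $E$ is an exterior algebra with zero differential in which $\dlog s\neq0$. The first is a resolution of the second.

Hence $\alpha$ maps to zero in $\HH^d(\cC^\bullet[\lambda])$. The inclusion $\CC\to\cO_{X_A}$ factors through $\cC^\bullet[\lambda]$, by projecting to degree $0$ and setting $\lambda=0$. So $p_\alpha(X_A)=0$.
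\end{proof}

\subsection{Proof of Theorem~\ref{main}}

By versality, the flat deformation underlying the versal $S$-deformation is induced by a homomorphism $\varphi_S\colon R\to R_S$.

\medskip
\emph{Step 1: coordinates.}
For each $a$, choose a general point of $D_a$. There $X$ has the equation $z_0z_1=0$ in formal coordinates $z_0,\dots,z_d$. The miniversal family has an equation $g\in R\pow{z_0,\dots,z_d}$ which lifts $z_0z_1$. The equations
\[
\partial g/\partial z_0=\partial g/\partial z_1=z_2=\dots=z_d=0
\]
define an $R$-valued point. Let $t_a\in R$ be the value of $g$ at this point.

After base change to $R_S$, the series $g$ is a unit times $z_0'z_1'-s_a$ in suitable coordinates $z'$. Then
\[
(g,\partial g/\partial z_0,\partial g/\partial z_1)=(s_a,z_0',z_1').
\]
Hence $\varphi_S(t_a)$ is a unit times $s_a$. In particular it is zero for $a\notin S$.

The tangent space $T^1$ of $R$ lies in the exact sequence
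\[
0\to H^1(X,\Theta_X)\to T^1\to H^0(X,\cT^1_X)=\bigoplus_a\CC\sigma_a\to0,
\]
where surjectivity follows from Theorem~\ref{thm:FP}. After rescaling $t_a$ by a constant, its differential is the coefficient of $\sigma_a$.

Proposition~\ref{prop:DI}(3) provides a linear section
\[
\alpha\colon H^1(X,\Theta_X)^\vee=\gr^1_FH^d(X,\CC)\longrightarrow F^1H^d(X,\CC)
\]
which is part of a map of representations. By \eqref{eq:Vkernel}, if $\ell\in V_a$, then $\alpha(\ell)$ maps to zero in $\HH^d(X,\Omega^\bullet_{\{a\}})$. It therefore maps to zero in $\HH^d(X,\Omega^\bullet_S)$ whenever $a\in S$.

Define $P\to R$ by $t_a\mapsto t_a$ and $\ell\mapsto p_{\alpha(\ell)}$. By Lemma~\ref{lem:derivative} this is an isomorphism on cotangent spaces. So $R=P/J$ for some ideal $J$, and we must show that $J=I$.

\medskip
\emph{Step 2: $J\subseteq I$.}
By Step 1 and Lemma~\ref{lem:vanishing}, the composite $P\to R\to R_S$ kills $I_S$. We claim that $P/I_S\to R_S$ is injective on cotangent spaces.

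Suppose that $\sum_{a\in S}c_at_a+\ell$ maps to zero. Restricting to the relative tangent space $H^1(X,\Theta_S)$ and using \eqref{eq:VS}, we get $\ell\in V_S$. Thus $\ell$ is zero in $P/I_S$. The $s_a$ are part of a coordinate system on $R_S$, so all $c_a$ vanish. This proves the claim.

Both rings are regular, by Proposition~\ref{prop:smooth}. It follows that $R_S$ is a power series ring over $P/I_S$. Hence $J\subseteq I_S$ for every $S$, and Lemma~\ref{lem:arrangement} gives $J\subseteq I$.

A retraction $R_S\to P/I_S$ also shows that the miniversal family over $Z_S$ underlies a formal $S$-deformation. This is the last assertion of the theorem.

\medskip
\emph{Step 3: $J=I$.}
By Nakayama's lemma it suffices to show that $J$ surjects onto $I/\m I=\bigoplus_at_aV_a$. Suppose that it does not. Then some non-zero linear form on $I/\m I$ kills the image of $J$. It is given by $t_b\ell\mapsto\ell(\xi_b)$ for suitable $\xi_1,\dots,\xi_r\in H^1(X,\Theta_X)$, and $u_a(\xi_a)\neq0$ for some index $a$, which we fix.

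Let $A$ be the algebra with basis $1,t_1,\dots,t_r,e_1,\dots,e_r,\delta$ in which $t_be_b=\delta$ for all $b$ and all other products of basis elements different from $1$ vanish. Consider the homomorphism
\[
P\to A,\qquad t_b\mapsto t_b,\qquad\ell\mapsto\sum_b\ell(\xi_b)e_b .
\]
It kills $\m I$ and sends $t_b\ell$ to $\ell(\xi_b)\delta$. So it kills $J$ and defines a flat deformation $X_A$.

The ideal $\mathfrak{a}=t_aA=\CC t_a\oplus\CC\delta$ has square zero. As an $A$-module it is isomorphic to the quotient ring $\CC[e_a]/(e_a^2)$, and the base change of $X_A$ to this ring is $X_{\xi_a}$. The maximal ideal of $\bar A=A/\mathfrak{a}$ also has square zero. By Step 1, the deformation $X_{\bar A}$ is therefore locally isomorphic to
\begin{equation}\label{eq:bar}
f_a=0,\qquad f_b=t_b\quad(b\neq a).
\end{equation}

Choose such a local isomorphism. The equations \eqref{eq:bar}, read over $A$, then define a local lifting of $X_{\bar A}$. The lifting $X_A$ differs from it by a local section of
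\[
\cT^1_{X_{\bar A}/\bar A}\otimes_{\bar A}\mathfrak{a}=\cT^1_{X_{\xi_a}}.
\]
Let $\tilde\sigma$ be the component of this section in the $a$-th summand. Its reduction modulo $e_a$ is $\sigma_a$.

We claim that $\tilde\sigma$ does not depend on the local isomorphism. It is a section of a line bundle on a flat deformation of the reduced scheme $D_a$. So we may check this on the dense open subset of $D_a$ which lies outside the other $D_b$. Near this subset \eqref{eq:bar} is a trivial deformation, and its automorphisms over $\bar A$ lift to $A$ by Lemma~\ref{lem:aut}. Thus any two choices give isomorphic liftings, which proves the claim.

The sections $\tilde\sigma$ therefore glue to a global lifting of $\sigma_a$. This contradicts $u_a(\xi_a)\neq0$. \qed

\subsection{Proofs of the applications}

\begin{proof}[Proof of Corollary~\ref{cor:components}]
By Lemma~\ref{lem:arrangement}, the ring $R$ is reduced and its spectrum is the union of the $Z_S$. We have $Z_S\subseteq Z_{S'}$ if and only if $S\subseteq S'$ and $V_{S'}=V_S$. This identifies the components.

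Let $R\to\CC\pow{s}$ induce a deformation with smooth generic fiber. No $t_a$ maps to zero. Otherwise the map would factor through some $Z_S$ with $a\notin S$, and the singularities along $D_a$ would persist. Hence all the $V_a$ map to zero, and the map factors through $Z_{[r]}$. By Step 2 above, the family over $Z_{[r]}$ underlies a formal log smooth deformation.

Finally, $R$ is regular if and only if every $V_a$ is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Give $X$ the semistable log structure defined by the family. The complex $\Omega^\bullet_\emptyset$ computes the Hodge filtration of $H^\bullet(X,\CC)$ \cite[\S1]{Fr83}. The complex $\Omega^\bullet_{[r]}$ computes that of the limit mixed Hodge structure $H^\bullet_{\lim}$ \cite{St}. Their inclusion induces the specialization map $\mathrm{sp}$. By \eqref{eq:Vkernel}, the space $V_{[r]}$ is the kernel of $\gr^1_F(\mathrm{sp})$ in degree $d$.

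The Clemens--Schmid sequence \cite{Cl} is an exact sequence of mixed Hodge structures
\[
(H^{d+2}_{\lim})^\vee(-d-1)\xrightarrow{\ \mathrm{sp}^\vee\ }H^{d+2}(X)^\vee(-d-1)\longrightarrow H^d(X)\xrightarrow{\ \mathrm{sp}\ }H^d_{\lim}.
\]
Applying $\gr^1_F$, we see that $V_{[r]}$ is the cokernel of the transpose of
\[
\gr^d_F(\mathrm{sp})\colon H^2(X,\Omega^d_\emptyset)\longrightarrow H^2(X,\Omega^d_{[r]}).
\]
Now $\Omega^d_\emptyset=\nu_*\omega_{\tilde X}$ and $\Omega^d_{[r]}=\omega_X$, and the map between them is the trace. By Serre duality, the transpose is the restriction $H^{d-2}(X,\cO_X)\to H^{d-2}(\tilde X,\cO_{\tilde X})$. So $\dim V_{[r]}=q$. The remaining assertions follow from Theorem~\ref{main}.
\end{proof}

\end{document}
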